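\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\vecm}[2]{(#1\mid#2)}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
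\DeclareMathOperator{\Pow}{Pow}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{sclaim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{scproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\square$~Claim.}}
{\end{proof}}

\title{Monotone hulls and countable shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A05, 28A51, 03E17, 03E35, 03E50}
\keywords{Monotone hull, Lebesgue measure, null ideal, shadow, adjustment,
Martin's Axiom, amoeba forcing}

\begin{document}

\begin{abstract}
A \emph{hull} of a set $A\subseteq[0,1]$ is a superset of~$A$ with the same outer Lebesgue measure.
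Every set has a $G_\delta$ hull.
Elekes and M\'ath\'e asked whether it is consistent that such hulls can be chosen \emph{monotonically}, so that larger sets get larger hulls.
We prove that such a choice exists whenever the null ideal has cofinality~$\aleph_1$.
Its existence is also consistent with Martin's Axiom for $\sigma$-linked posets and an arbitrarily large continuum.

In the other direction, we prove that under the full Martin's Axiom the measurable sets have monotone Borel hulls if and only if the Continuum Hypothesis holds.
Hence the null sets may have monotone Borel hulls while the measurable sets do not.
This solves a problem of Balcerzak, Filipczak, Ros{\l}anowski, and Shelah.
We also show that the existence of monotone $G_\delta$ hulls for the $F_\sigma$ sets is independent of~$\ZFC$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By the regularity of Lebesgue measure~$\lambda$, every subset of $X\eqdef[0,1]$ is contained in a $G_\delta$ set of the same outer measure.
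Such a set is far from unique, and there is no obvious way to select one that grows with the given set.
Elekes and M\'ath\'e~\cite{EM} introduced the following concept.

\begin{definition}\label{D:Hull}
A \emph{hull} of $A\subseteq X$ is a set~$H$ such that $A\subseteq H\subseteq X$ and $\lambda^*(H)=\lambda^*(A)$.
A map~$\varphi$, defined on a family~$\cD$ of subsets of~$X$, is a \emph{hull operation on~$\cD$} if~$\varphi(A)$ is a hull of~$A$ for each $A\in\cD$.
It is
\begin{itemize}
\item \emph{monotone} if $A\subseteq B$ implies $\varphi(A)\subseteq\varphi(B)$, for all $A,B\in\cD$;
\item a \emph{Borel} (resp., \emph{$G_\delta$}) \emph{hull operation} if all its values are Borel (resp., $G_\delta$) sets.
\end{itemize}
\end{definition}

The two main choices for~$\cD$ are the ideal~$\cN$ of null sets and the algebra~$\cL$ of measurable sets.
It is proved in~\cite{EM} that~$\cN$ has a monotone $G_\delta$ hull operation if $\add(\cN)=\cof(\cN)$, that~$\cL$ has a monotone Borel hull operation under the Continuum Hypothesis~$\CH$, and that neither family has a monotone Borel hull operation in the Cohen model.
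Balcerzak and Filipczak~\cite{BF} carried this over to other $\sigma$-ideals.
Ros{\l}anowski and Shelah~\cite{RS} obtained monotone Borel hull operations on~$\cN$ in models of $\add(\cN)<\cof(\cN)$.
Filipczak, Ros{\l}anowski, and Shelah \cite[Theorem~3.2]{FRS} proved that a monotone Borel hull operation on the meager sets always yields one on the sets with the Baire property.
These papers leave the following questions open.

\begin{enumerate}[\upshape (Q1)]
\item Is it consistent that~$\cL$ has a monotone $G_\delta$ hull operation?
This is \cite[Question~4.6]{EM}, which its authors single out as their most important one.

\item Does Martin's Axiom~$\MA$ imply that~$\cL$ has a monotone Borel hull operation?
This is \cite[Question~4.3]{EM}.

\item Is it consistent that~$\cN$ has a monotone Borel hull operation whereas~$\cL$ has none?
Can this happen with $\add(\cN)=\cof(\cN)$?
See \cite[Question~2.23]{BF}, \cite{RS}, and \cite[Problem~4.5]{FRS}.

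\item Is there a monotone $G_\delta$ hull operation on the Borel sets, or at least on the $F_\sigma$ sets?
This is \cite[Question~4.5]{EM}.
\end{enumerate}

We answer all four.
Under~$\CH$, question~(Q1) can be answered with a method taken from lattice theory (cf. Remark~\ref{Rk:CH}).
Plo\v{s}\v{c}ica and Wehrung~\cite{PW} had to make monotone another kind of choice function, called a deviation.
They well-order its domain and \emph{adjust} each value against the earlier ones.
The adjustment is possible because the relevant earlier values are summed up by finite sets, called \emph{shadows}.
Their counterexample comes from thinning out~$\aleph_1$ many values by the $\Delta$-Lemma, a tool that also appears in Section~\ref{S:MA}.
Since the $F_\sigma$ sets are closed under countable unions, we can state our general construction in similar terms, with countable shadows instead of finite ones.

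In Section~\ref{S:Shad} we show that a dense family of $F_\sigma$ sets on which every set has a countable shadow yields monotone $G_\delta$ hulls.
In Section~\ref{S:Adj} we build such families by an adjustment along a well-ordering.
It follows that \emph{if $\cof(\cN)=\aleph_1$, then there is a monotone $G_\delta$ hull operation on all subsets of~$X$} (cf. Theorem~\ref{T:Cof}).
This answers~(Q1).
The same adjustment shows, in Section~\ref{S:Equiv}, that \emph{if $\add(\cN)=\cof(\cN)$ and~$\cL$ has a monotone Borel hull operation, then it has a monotone $G_\delta$ hull operation} (cf. Theorem~\ref{T:Equiv}).

Section~\ref{S:MA} contains the main negative result: \emph{under $\MA+\neg\CH$ there is no monotone Borel hull operation on~$\cL$} (cf. Theorem~\ref{T:MA}).
So the answer to~(Q2) is no and the answer to~(Q3) is yes; here measure behaves differently from category.
The assumption cannot be weakened to $\add(\cN)=\fc>\aleph_1$, for we prove in Section~\ref{S:Large} that \emph{a monotone $G_\delta$ hull operation on all subsets of~$X$ is consistent with $\MA(\sigma\text{-linked})$ and an arbitrarily large continuum} (cf. Theorem~\ref{T:Large}).
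Finally, in Section~\ref{S:Fsigma} we show that \emph{both parts of~\textup{(Q4)} are independent of~$\ZFC$} (cf. Corollary~\ref{C:Fsigma}).

We now fix our notation.
We write~$\lambda^*$ and~$\lambda_*$ for outer and inner measure, $\Pow X$ for the powerset of~$X$, and~$\fc$ for~$2^{\aleph_0}$.
The words ``open'' and ``closed'' are relative to~$X$.
We denote by~$\cK$ the family of all closed sets of positive measure, and by~$d(A)$ the set of all points of~$X$ at which a measurable set~$A$ has density~$1$.
The set $d(A)\mathbin{\triangle}A$ is null, and $d(A)\subseteq d(B)$ whenever $A\setminus B$ is null.

The cardinal $\add(\cN)$ is the least number of null sets with non-null union, and $\cof(\cN)$ is the least size of a cofinal subset of $(\cN,\subseteq)$.
The cardinal $\cov(\cM)$ is the least number of nowhere dense sets needed to cover a given nonempty perfect Polish space; it does not depend on the space.
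We shall use the following standard facts (cf. Bartoszy\'nski and Judah~\cite{BJ}).
The inequalities $\aleph_1\leq\add(\cN)\leq\cov(\cM)\leq\cof(\cN)\leq\fc$ hold; $\MA_{\aleph_1}$ implies $\add(\cN)>\aleph_1$; and $\MA(\sigma\text{-linked})$, thus also~$\MA$, implies $\add(\cN)=\fc$.
In forcing, $q\leq p$ means that~$q$ is stronger than~$p$, and Borel sets are reinterpreted in extensions through their codes.

\section{Dense families and shadows}\label{S:Shad}

\begin{definition}\label{D:Dense}
A family~$\cE$ of measurable sets of positive measure is \emph{dense} if every measurable set of positive measure contains a member of~$\cE$.
\end{definition}

For example, $\cK$ is dense.
The next result is due to Cicho\'n, Kamburelis, and Pawlikowski~\cite{CKP}.

\begin{theorem}\label{T:CKP}
There is a family~$\cB$ of measurable sets of positive measure, of cardinality $\cof(\cN)$, such that for every measurable set~$M$ of positive measure there is $B\in\cB$ with $B\setminus M$ null.
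\end{theorem}

\begin{lemma}\label{L:SmallDense}
Every dense family has a dense subfamily of cardinality at most $\cof(\cN)$.
\end{lemma}

\begin{proof}
Let~$\cB$ be as in Theorem~\ref{T:CKP} and let~$\cZ$ be a cofinal subset of~$\cN$ of cardinality $\cof(\cN)$.
For each $(B,Z)\in\cB\times\cZ$, pick a member of the given family contained in $B\setminus Z$.
If~$M$ has positive measure, then there are $B\in\cB$ and $Z\in\cZ$ with $B\setminus M\subseteq Z$, that is, $B\setminus Z\subseteq M$.
Hence the sets that we picked form a dense family.
\end{proof}

The following is a variant of the concept of shadow from \cite[\S~2]{PW}.
We ask only for a covering by the union of the shadow, not by one of its members.

\begin{definition}\label{D:Shad}
Let $\cE\subseteq\Pow X$.
For $A\subseteq X$, we set
 \[
 A_*\eqdef\bigcup\setm{E\in\cE}{E\subseteq A}\,.
 \]
A \emph{lower shadow} of~$A$ on~$\cE$ is a subfamily~$\cU$ of~$\cE$ such that $\bigcup\cU=A_*$.
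We say that~$\cE$ is \emph{countably shadowing} if every subset of~$X$ has a countable lower shadow on~$\cE$.
\end{definition}

\begin{proposition}\label{P:Shad2Hull}
If there is a dense, countably shadowing family of $F_\sigma$ sets, then $\Pow X$ has a monotone $G_\delta$ hull operation.
\end{proposition}

\begin{proof}
Let~$\cE$ be such a family.
The map $A\mapsto A_*$ is monotone, $A_*\subseteq A$, and~$A_*$ is a countable union of members of~$\cE$, so it is an $F_\sigma$ set.
If $\lambda(A_*)<\lambda_*(A)$, then $A\setminus A_*$ contains a measurable set of positive measure, hence some $E\in\cE$.
This is impossible, because~$E$ is nonempty and $E\subseteq A$ implies $E\subseteq A_*$.
Therefore $\lambda(A_*)=\lambda_*(A)$.

Now set $\varphi(A)\eqdef X\setminus(X\setminus A)_*$.
The map~$\varphi$ is monotone, and~$\varphi(A)$ is a $G_\delta$ superset of~$A$ of measure $1-\lambda_*(X\setminus A)=\lambda^*(A)$.
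\end{proof}

The two remarks below will not be needed later.

\begin{remark}\label{Rk:CH}
Under~$\CH$, question~(Q1) has a short solution that imitates the monotone adjustment of \cite[\S~4]{PW} directly.
List the Borel sets without repetition as $\vecm{B_\alpha}{\alpha<\omega_1}$.
Recursively, let~$H_\alpha$ be a $G_\delta$ hull of $B_\alpha\cup\bigcup\setm{\varphi(B_\beta)}{\beta<\alpha,\ B_\beta\subseteq B_\alpha}$ and set
 \[
 \varphi(B_\alpha)\eqdef H_\alpha\cap
 \bigcap\setm{\varphi(B_\beta)}{\beta<\alpha,\ B_\alpha\subseteq B_\beta}\,.
 \]
The union and the intersection are countable, so, by induction, $\varphi$ is a monotone $G_\delta$ hull operation on the Borel sets.
It remains to compose it with the monotone Borel hull operation on~$\cL$ given by \cite[Theorem~3.4]{EM}.
A recursion of this form, on the measure algebra, already appears in \cite[Lemma~3.5]{EM}.
It breaks down once there are more than~$\aleph_1$ Borel sets.
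\end{remark}

\begin{remark}\label{Rk:Selector}
The whole difficulty lies in the containment $A\subseteq\varphi(A)$.
For $M\in\cL$, set
 \[
 \psi(M)\eqdef\bigcap_{n\geq1}\ \bigcup_{0<r<1/n}
 \setm{x\in X}{\lambda(M\cap(x-r,x+r))>r}\,.
 \]
Then~$\psi(M)$ is a $G_\delta$ set, it is monotone in~$M$, it depends only on the class of~$M$ modulo~$\cN$, and $\psi(M)\mathbin{\triangle}M$ is null by the density theorem.
The existence of such a map in~$\ZFC$ was asked in \cite[Question~4.4]{EM}.
\end{remark}

\section{The adjustment of a trimming}\label{S:Adj}

We shall obtain countably shadowing families by removing null sets from closed sets.

\begin{definition}\label{D:Trim}
A \emph{trimming} consists of a dense family $\cF\subseteq\cK$ and a map $F\mapsto F^-$ on~$\cF$ such that $F^-\subseteq F$ and $F\setminus F^-$ is null, for each $F\in\cF$.
An \emph{escaping sequence} for the trimming is a sequence $\vecm{(x_\xi,F_\xi)}{\xi<\omega_1}$ in $X\times\cF$ such that
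 \[
 x_\xi\in F_\xi^-\setminus\bigcup_{\eta<\xi}F_\eta\,,
 \quad\text{for all }\xi<\omega_1\,.
 \]
The trimming is \emph{Lindel\"of} if it has no escaping sequence.
\end{definition}

The sets~$F_\xi$ in an escaping sequence are pairwise distinct, because $x_\xi\in F_\xi\setminus F_\eta$ for $\eta<\xi$.

The Lindel\"of property covers trimmed sets by \emph{untrimmed} ones, whereas a shadow must use the same sets on both sides.
The following adjustment removes the discrepancy.

\begin{lemma}\label{L:Adjust}
Let a trimming on~$\cF$ be given, and let $\vecm{F_\alpha}{\alpha<\kappa}$ be a sequence in~$\cF$ with $\kappa\leq\add(\cN)$.
Then there are $F_\sigma$ sets $E_\alpha\subseteq F_\alpha^-$, for $\alpha<\kappa$, such that each $F_\alpha\setminus E_\alpha$ is null and
 \begin{equation}\label{Eq:Adjust}
 E_\alpha\cap F_\beta\subseteq E_\beta\,,
 \quad\text{whenever }\beta<\alpha<\kappa\,.
 \end{equation}
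\end{lemma}

\begin{proof}
Suppose that~$E_\beta$ is defined for all $\beta<\alpha$.
Since $|\alpha|<\add(\cN)$, the set $N\eqdef\bigcup_{\beta<\alpha}(F_\beta\setminus E_\beta)$ is null.
Let~$E_\alpha$ be an $F_\sigma$ subset of $F_\alpha^-\setminus N$ of measure $\lambda(F_\alpha)$.
Then~\eqref{Eq:Adjust} holds because $E_\alpha\cap N=\varnothing$.
\end{proof}

\begin{proposition}\label{P:Trim2Hull}
Suppose that $\add(\cN)=\cof(\cN)$ and that there is a Lindel\"of trimming.
Then $\Pow X$ has a monotone $G_\delta$ hull operation.
\end{proposition}

\begin{proof}
Set $\kappa\eqdef\add(\cN)$.
By Lemma~\ref{L:SmallDense}, the domain of the trimming has a dense subfamily $\setm{F_\alpha}{\alpha<\kappa}$.
Let the~$E_\alpha$ be given by Lemma~\ref{L:Adjust}.
The family $\cE\eqdef\setm{E_\alpha}{\alpha<\kappa}$ is dense, so by Proposition~\ref{P:Shad2Hull} it suffices to prove that it is countably shadowing.

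Suppose that some $A\subseteq X$ has no countable lower shadow on~$\cE$.
By recursion on $\xi<\omega_1$, let~$\alpha_\xi$ be the least $\alpha<\kappa$ such that $E_\alpha\subseteq A$ and $E_\alpha\not\subseteq\bigcup_{\eta<\xi}E_{\alpha_\eta}$, and pick
 \[
 x_\xi\in E_{\alpha_\xi}\setminus\bigcup_{\eta<\xi}E_{\alpha_\eta}\,.
 \]
Let $\eta<\xi$.
The ordinal~$\alpha_\xi$ was also a candidate at step~$\eta$, and it differs from~$\alpha_\eta$; hence $\alpha_\eta<\alpha_\xi$.
Since $x_\xi\in E_{\alpha_\xi}\setminus E_{\alpha_\eta}$, it follows from~\eqref{Eq:Adjust} that $x_\xi\notin F_{\alpha_\eta}$.
Moreover, $x_\xi\in E_{\alpha_\xi}\subseteq F_{\alpha_\xi}^-$.
Thus $\vecm{(x_\xi,F_{\alpha_\xi})}{\xi<\omega_1}$ is an escaping sequence, a contradiction.
\end{proof}

The next argument is close to the one showing that a Sierpi\'nski set is hereditarily Lindel\"of in the density topology (cf. Tall~\cite{Tall}).

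\begin{proposition}\label{P:Cof2Trim}
If $\cof(\cN)=\aleph_1$, then there is a Lindel\"of trimming.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:SmallDense}, there are a dense family $\cF\subseteq\cK$ and a one-to-one map $\nu\colon\cF\to\omega_1$.
Let $\vecm{Z_\alpha}{\alpha<\omega_1}$ be an increasing cofinal sequence in~$\cN$, and set
 \[
 F^-\eqdef(F\cap d(F))\setminus Z_{\nu(F)}\,,\quad\text{for }F\in\cF\,.
 \]
This is a trimming.
Suppose that it has an escaping sequence $\vecm{(x_\xi,F_\xi)}{\xi<\omega_1}$.

The measure of $\bigcup_{\eta<\xi}F_\eta$ is a nondecreasing function of $\xi<\omega_1$, so it is constant from some $\delta<\omega_1$ on.
Set $W\eqdef\bigcup_{\eta<\delta}F_\eta$.
For every~$\xi$, the set $F_\xi\setminus W$ is null, whence $d(F_\xi)\subseteq d(W)$.
Pick $\gamma<\omega_1$ with $d(W)\setminus W\subseteq Z_\gamma$.
Since the~$F_\xi$ are pairwise distinct, there is $\xi\geq\delta$ with $\nu(F_\xi)\geq\gamma$.
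Then
 \[
 x_\xi\in F_\xi^-\subseteq d(W)\setminus Z_\gamma\subseteq W
 \subseteq\bigcup_{\eta<\xi}F_\eta\,,
 \]
a contradiction.
\end{proof}

Since $\cof(\cN)=\aleph_1$ implies $\add(\cN)=\cof(\cN)$, Propositions~\ref{P:Trim2Hull} and~\ref{P:Cof2Trim} together answer~(Q1).

\begin{theorem}\label{T:Cof}
If $\cof(\cN)=\aleph_1$, then there is a monotone $G_\delta$ hull operation on the family of all subsets of $[0,1]$.
\end{theorem}

The assumption holds under~$\CH$.
It also holds in the iterated Sacks model, where $\fc=\aleph_2$ (cf.~\cite{BJ}).

\section{From Borel hulls to $G_\delta$ hulls}\label{S:Equiv}

We now prove a converse to Proposition~\ref{P:Trim2Hull}.
It relies on the following known fact, which is a consequence of the covering theorem of Solecki~\cite{Sol}.
We include the short direct proof.

\begin{lemma}\label{L:Cover}
Suppose that $\cov(\cM)>\aleph_1$.
If a Borel set~$S$ is covered by closed sets~$F_\xi$, for $\xi<\omega_1$, then it is covered by countably many of them.
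\end{lemma}

\begin{proof}
We may assume that~$S$ is the range of a continuous map $g\colon\omega^\omega\to X$.
Let~$O$ be the union of all basic open sets $B\subseteq\omega^\omega$ such that~$g[B]$ is covered by countably many of the~$F_\xi$.
Then~$g[O]$ is also covered by countably many of them, so it suffices to prove that the closed set $T\eqdef\omega^\omega\setminus O$ is empty.

The closed sets $T_\xi\eqdef T\cap g^{-1}[F_\xi]$ cover~$T$.
If~$B$ is a basic open set with $B\cap T\subseteq T_\xi$, then $g[B]\subseteq F_\xi\cup g[O]$, thus $B\subseteq O$, that is, $B\cap T=\varnothing$.
Hence each~$T_\xi$ is nowhere dense in~$T$.
In particular, $T$ has no isolated point.
Since $\cov(\cM)>\aleph_1$, it follows that $T=\varnothing$.
\end{proof}

\begin{proposition}\label{P:Hull2Trim}
Suppose that $\add(\cN)>\aleph_1$, and let~$\varphi$ be a monotone Borel hull operation on~$\cL$.
Then $F^-\eqdef X\setminus\varphi(X\setminus F)$ defines a Lindel\"of trimming on~$\cK$.
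\end{proposition}

\begin{proof}
Since $\varphi(X\setminus F)$ contains $X\setminus F$ and has the same measure, the formula defines a trimming.
Suppose that it has an escaping sequence $\vecm{(x_\xi,F_\xi)}{\xi<\omega_1}$, and set $A\eqdef\bigcup_{\xi<\omega_1}F_\xi$.
As in the proof of Proposition~\ref{P:Cof2Trim}, there is a union~$W$ of countably many of the~$F_\xi$ such that every $F_\xi\setminus W$ is null.
Since $\add(\cN)>\aleph_1$, the set $A\setminus W$ is null, so~$A$ is measurable.

The Borel set $S\eqdef X\setminus\varphi(X\setminus A)$ is contained in~$A$.
By Lemma~\ref{L:Cover}, which applies because $\add(\cN)\leq\cov(\cM)$, there is $\delta<\omega_1$ such that $S\subseteq\bigcup_{\eta<\delta}F_\eta$.
On the other hand, $X\setminus A\subseteq X\setminus F_\delta$ and~$\varphi$ is monotone, so $F_\delta^-\subseteq S$.
Therefore $x_\delta\in\bigcup_{\eta<\delta}F_\eta$, a contradiction.
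\end{proof}

\begin{theorem}\label{T:Equiv}
If $\add(\cN)=\cof(\cN)$, then the following are equivalent:
\begin{enumerate}[\upshape (1)]
\item $\cL$ has a monotone Borel hull operation;
\item there is a Lindel\"of trimming;
\item $\Pow X$ has a monotone $G_\delta$ hull operation.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Proposition~\ref{P:Cof2Trim} if $\add(\cN)=\aleph_1$, and from Proposition~\ref{P:Hull2Trim} otherwise.
The implication (2)$\Rightarrow$(3) is Proposition~\ref{P:Trim2Hull}, and (3)$\Rightarrow$(1) is trivial.
\end{proof}

\section{A counterexample under Martin's Axiom}\label{S:MA}

For any trimming, it is easy to find points $x_\xi\in F_\xi^-$ such that each~$F_\xi$ misses the \emph{earlier} points.
An escaping sequence needs each~$F_\xi$ to miss the \emph{later} points.
We pass from the first situation to the second by means of the $\Delta$-Lemma.
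The argument follows the pattern of Kunen's proof~\cite{Kun} that $\MA_{\aleph_1}$ excludes strong $L$-spaces; see also Todor\v{c}evi\'c~\cite{Tod}.

\begin{lemma}\label{L:ccc}
Let $x_\xi\in X$ and let~$F_\xi$ be a closed subset of~$X$, for $\xi<\omega_1$.
Suppose that
 \begin{equation}\label{Eq:Left}
 x_\xi\notin F_\eta\,,\quad\text{whenever }\xi<\eta<\omega_1\,.
 \end{equation}
Denote by~$\bQ$ the set of all finite $a\subseteq\omega_1$ such that $x_\xi\notin F_\eta$ for all $\eta<\xi$ in~$a$, ordered by reverse inclusion.
Then~$\bQ$ satisfies the countable chain condition.
\end{lemma}

\begin{proof}
Let $\vecm{a_i}{i<\omega_1}$ be pairwise distinct members of~$\bQ$.
By the $\Delta$-Lemma, after passing to a subsequence we may assume that the~$a_i$ form a $\Delta$-system with root~$r$, that the sets $b_i\eqdef a_i\setminus r$ all have the same cardinality $n\geq1$, and that $\max b_i<\min b_j$ whenever $i<j$.
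Denote by $z_i\in X^n$ the tuple $\vecm{x_\xi}{\xi\in b_i}$, listed in increasing order of~$\xi$.
Since~$X^n$ has a countable base, there is $i<\omega_1$ such that every neighborhood of~$z_i$ contains~$z_l$ for uncountably many~$l$.

Set $j\eqdef i+1$ and $C\eqdef\bigcup_{\eta\in b_j}F_\eta$.
The set~$C$ is closed, and by~\eqref{Eq:Left} it contains no coordinate of~$z_i$.
Thus $(X\setminus C)^n$ is a neighborhood of~$z_i$, so it contains~$z_l$ for some $l>j$.
This means that $x_\xi\notin F_\eta$ for all $\eta\in b_j$ and $\xi\in b_l$.
Every other pair of elements of $a_j\cup a_l$ lies within~$a_j$ or within~$a_l$.
Hence $a_j\cup a_l\in\bQ$, so~$a_j$ and~$a_l$ are compatible.
\end{proof}

\begin{proposition}\label{P:MA2NoTrim}
Under $\MA_{\aleph_1}$, no trimming is Lindel\"of.
\end{proposition}

\begin{proof}
Consider a trimming on a dense family~$\cF$.
By recursion on $\eta<\omega_1$, pick $F_\eta\in\cF$ disjoint from the countable set $\setm{x_\xi}{\xi<\eta}$, and then pick $x_\eta\in F_\eta^-$.
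Then~\eqref{Eq:Left} holds, so the poset~$\bQ$ of Lemma~\ref{L:ccc} satisfies the countable chain condition.

Under $\MA_{\aleph_1}$, every uncountable subset of such a poset has an uncountable subset of pairwise compatible elements (cf. Jech \cite[Chapter~16]{Jech}).
We apply this to the singletons~$\set{\xi}$, which all belong to~$\bQ$.
We get an uncountable $I\subseteq\omega_1$ such that $x_\xi\notin F_\eta$ for all $\eta<\xi$ in~$I$.
The pairs $(x_\xi,F_\xi)$, for $\xi\in I$ in increasing order, form an escaping sequence.
\end{proof}

As $\MA_{\aleph_1}$ implies $\add(\cN)>\aleph_1$, Propositions~\ref{P:Hull2Trim} and~\ref{P:MA2NoTrim} yield the following.

\begin{theorem}\label{T:MA}
Under $\MA_{\aleph_1}$, there is no monotone Borel hull operation on the Lebesgue measurable subsets of $[0,1]$.
\end{theorem}

Together with Theorem~\ref{T:Cof}, this settles~(Q2).

\begin{corollary}\label{C:MA}
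Under~$\MA$, the following are equivalent:
\begin{enumerate}[\upshape (1)]
\item $\cL$ has a monotone Borel hull operation;
\item $\Pow X$ has a monotone $G_\delta$ hull operation;
\item $\CH$ holds.
\end{enumerate}
\end{corollary}

By \cite[Theorem~2.4]{EM}, the equality $\add(\cN)=\cof(\cN)$ gives a monotone $G_\delta$ hull operation on~$\cN$.
So we also obtain the answer to both parts of~(Q3).

\begin{corollary}\label{C:NvsL}
Assume $\MA+\neg\CH$.
Then $\add(\cN)=\cof(\cN)$ and~$\cN$ has a monotone $G_\delta$ hull operation, but~$\cL$ has no monotone Borel hull operation.
\end{corollary}

\section{Monotone hulls with a large continuum}\label{S:Large}

The results above might suggest that~$\cL$ has a monotone Borel hull operation only if $\cof(\cN)=\aleph_1$.
In this section we show that this is not the case.

Recall that a poset is \emph{$\sigma$-linked} if it is a countable union of \emph{linked} sets, that is, sets of pairwise compatible elements.
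For a rational $\varepsilon\in(0,1]$, the \emph{amoeba poset} $\bA(\varepsilon)$ consists of all open subsets of~$X$ of measure less than~$\varepsilon$, ordered by reverse inclusion.
It is $\sigma$-linked, and the union of a generic filter is an open set of measure at most~$\varepsilon$ (cf.~\cite{BJ}).

Let $\vecm{\bP_\alpha,\dot{\bQ}_\alpha}{\alpha<\kappa}$ be a finite support iteration of $\sigma$-linked posets, with limit~$\bP$.
We view the conditions as finite partial functions.
Let~$G$ be $\bP$-generic over the ground model~$V$, and set $G_\alpha\eqdef G\cap\bP_\alpha$.
Some ordinals $\alpha<\kappa$ are designated in~$V$ as \emph{amoeba stages}.
For those, $\dot{\bQ}_\alpha$ names the poset $\bA(\varepsilon_\alpha)$ of $V[G_\alpha]$, for a rational~$\varepsilon_\alpha$ fixed in~$V$, and we denote by~$U_\alpha$ the generic open set added at stage~$\alpha$.

\begin{lemma}\label{L:Amoeba}
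In $V[G]$, there is no sequence $\vecm{(x_\xi,F_\xi,\alpha_\xi)}{\xi<\omega_1}$ such that
\begin{enumerate}[\upshape (1)]
\item the~$\alpha_\xi$ are pairwise distinct amoeba stages;
\item each~$F_\xi$ is a closed subset of~$X$ with a code in $V[G_{\alpha_\xi}]$;
\item $x_\xi\in F_\xi\setminus U_{\alpha_\xi}$ for all~$\xi$, and $x_\xi\notin F_\eta$ whenever $\eta<\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a condition~$p$ forces (1)--(3) for names $\dot{x}_\xi$, $\dot{F}_\xi$, $\dot{\alpha}_\xi$.
We work in~$V$.
For each $\gamma<\kappa$, fix $\bP_\gamma$-names $\dot{L}_{\gamma,m}$, for $m<\omega$, for linked sets that cover~$\dot{\bQ}_\gamma$.

\begin{sclaim}
For each $\xi<\omega_1$ there are a condition $p_\xi\leq p$, an amoeba stage $\beta_\xi\in\dom p_\xi$, a $\bP_{\beta_\xi}$-name~$\dot{C}_\xi$ for a closed set, a map $m_\xi\colon\dom p_\xi\to\omega$, a rational $\delta_\xi>0$, and a finite union~$J_\xi$ of rational intervals, such that
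\begin{enumerate}[\upshape (a)]
\item $p_\xi$ forces $\dot{\alpha}_\xi=\beta_\xi$ and $\dot{F}_\xi=\dot{C}_\xi$;
\item $p_\xi\res\gamma$ forces $p_\xi(\gamma)\in\dot{L}_{\gamma,m_\xi(\gamma)}$, for each $\gamma\in\dom p_\xi$;
\item $p_\xi\res\beta_\xi$ forces $\lambda(p_\xi(\beta_\xi))+\delta_\xi<\varepsilon_{\beta_\xi}$ and $\lambda(\dot{C}_\xi\mathbin{\triangle}J_\xi)<\delta_\xi/2$.
\end{enumerate}
\end{sclaim}

\begin{scproof}
By~(1) and~(2), some extension of~$p$ satisfies~(a) for suitable~$\beta_\xi$ and~$\dot{C}_\xi$, and has~$\beta_\xi$ in its domain.
We now treat its coordinates from the top down.
Let~$\gamma$ be the largest untreated element of the domain of the current condition.
We strengthen the part below~$\gamma$ so that it decides a value of $m_\xi(\gamma)$ as in~(b).
If $\gamma=\beta_\xi$, we strengthen that part further, so that it decides first~$\delta_\xi$ and then~$J_\xi$ as in~(c).
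This step changes no coordinate at or above~$\gamma$, so it preserves what was achieved before.
The ordinals that we treat form a strictly decreasing sequence, so the process stops after finitely many steps.
\end{scproof}

If $\eta\neq\xi$ and $\beta_\eta=\beta_\xi$, then~$p_\eta$ and~$p_\xi$ are incompatible, by~(1) and~(a).
Since~$\bP$ satisfies the countable chain condition, the map $\xi\mapsto\beta_\xi$ is countable-to-one.
Hence it is strictly increasing on some uncountable set~$I$.
By the $\Delta$-Lemma we may shrink~$I$ so that the sets $\dom p_\xi$, for $\xi\in I$, form a $\Delta$-system with a root~$R$ that contains none of the corresponding~$\beta_\xi$.
Shrinking again, we may assume that $m_\xi\res R$, $\delta_\xi=\delta$, and $J_\xi=J$ do not depend on $\xi\in I$.

Pick $\eta<\xi$ in~$I$, and observe that $\beta_\eta<\beta_\xi$ and $\beta_\xi\notin\dom p_\eta$.
We define a common extension~$q$ of~$p_\eta$ and~$p_\xi$, with domain $\dom p_\eta\cup\dom p_\xi$, by recursion on the coordinate~$\gamma$.
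\begin{itemize}
\item
Let $\gamma\in R$.
By~(b), $q\res\gamma$ forces $p_\eta(\gamma)$ and $p_\xi(\gamma)$ into the same linked set.
We let $q(\gamma)$ name a common extension of the two.

\item
Let $\gamma\notin R$ and $\gamma\neq\beta_\xi$.
We let $q(\gamma)$ be whichever of $p_\eta(\gamma)$ and $p_\xi(\gamma)$ is defined.

\item
Let $\gamma=\beta_\xi$.
Both~$\dot{C}_\eta$ and~$\dot{C}_\xi$ are $\bP_\gamma$-names.
By~(c), $q\res\gamma$ forces that each of them differs from~$J$ by a set of measure less than $\delta/2$, hence that $\lambda(\dot{C}_\xi\setminus\dot{C}_\eta)<\delta$.
By~(c) again, we can let $q(\gamma)$ name an open set of measure less than~$\varepsilon_\gamma$ that contains $p_\xi(\gamma)\cup(\dot{C}_\xi\setminus\dot{C}_\eta)$.
\end{itemize}
Containments between coded Borel sets are absolute, so~$q$ forces $\dot{F}_\xi\setminus\dot{F}_\eta\subseteq\dot{U}_{\beta_\xi}$.
But by~(3), $q$ also forces that~$\dot{x}_\xi$ belongs to $\dot{F}_\xi\setminus\dot{F}_\eta$ and not to~$\dot{U}_{\beta_\xi}$, a contradiction.
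\end{proof}

\begin{theorem}\label{T:Large}
Let~$\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.
Then in some ccc forcing extension, $\fc=\kappa$, $\MA(\sigma\text{-linked})$ holds, and there is a monotone $G_\delta$ hull operation on the family of all subsets of $[0,1]$.
\end{theorem}

\begin{proof}
Note that~$\kappa$ is regular.
We use the standard finite support iteration of $\sigma$-linked posets, of length~$\kappa$, that forces $\MA(\sigma\text{-linked})$ and $\fc=\kappa$ (the bookkeeping is the one used for~$\MA$ in \cite[Chapter~16]{Jech}).
For each $n<\omega$, we reserve cofinally many stages as amoeba stages with $\varepsilon_\alpha=2^{-n}$.
In $V[G]$ we have $\add(\cN)=\cof(\cN)=\kappa$, so by Proposition~\ref{P:Trim2Hull} it suffices to find a Lindel\"of trimming there.

Every closed set has a code in $V[G_\alpha]$ for all large enough $\alpha<\kappa$, and $\cK\times\omega$ has cardinality~$\kappa$.
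Hence there is a one-to-one map $(F,n)\mapsto\alpha(F,n)$ on $\cK\times\omega$ such that $\alpha(F,n)$ is an amoeba stage, $\varepsilon_{\alpha(F,n)}=2^{-n}$, and~$F$ has a code in $V[G_{\alpha(F,n)}]$.
We set
 \[
 F^-\eqdef F\setminus\bigcap_{n<\omega}U_{\alpha(F,n)}\,,
 \quad\text{for }F\in\cK\,.
 \]
The intersection is null, so this is a trimming.
Suppose that it has an escaping sequence $\vecm{(x_\xi,F_\xi)}{\xi<\omega_1}$.
For each~$\xi$, pick~$n_\xi$ such that $x_\xi\notin U_{\alpha(F_\xi,n_\xi)}$, and set $\alpha_\xi\eqdef\alpha(F_\xi,n_\xi)$.
Since the~$F_\xi$ are pairwise distinct, so are the~$\alpha_\xi$.
This contradicts Lemma~\ref{L:Amoeba}.
\end{proof}

Comparing Theorems~\ref{T:MA} and~\ref{T:Large}, we get the following.

\begin{corollary}\label{C:Indep}
The existence of a monotone Borel hull operation on~$\cL$ is independent of $\ZFC+\add(\cN)=\fc=\aleph_2$, and so is the existence of a monotone $G_\delta$ hull operation on~$\cL$.
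\end{corollary}

\section{A counterexample for $F_\sigma$ sets}\label{S:Fsigma}

The negative results obtained so far, here and in~\cite{EM}, apply the hull operation to sets that need not be Borel, so they do not answer~(Q4).
We shall see that in the Cohen model, the countable sets and the open sets already form an obstruction.
The following property of Cohen forcing is folklore.

\begin{lemma}\label{L:Cohen}
Let $V'$ be a generic extension of~$V$ by a countable poset~$\bQ$, and let $x\in X$ in~$V'$.
Then there is a set $D\subseteq X$, belonging to~$V$ and countable there, such that~$x$ lies in every $G_\delta$ superset of~$D$ with a code in~$V$.
\end{lemma}

\begin{proof}
Let~$\dot{x}$ be a name for~$x$ that is forced to belong to~$X$.
In~$V$, choose for each $p\in\bQ$ conditions $p\geq p_0\geq p_1\geq\cdots$ and closed rational intervals $X\supseteq I_0\supseteq I_1\supseteq\cdots$ such that~$I_n$ has length~$2^{-n}$ and~$p_n$ forces $\dot{x}\in I_n$.
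Denote by~$t_p$ the common point of the~$I_n$, and set $D\eqdef\setm{t_p}{p\in\bQ}$.

Let~$O$ be an open superset of~$D$ coded in~$V$, and let $p\in\bQ$.
Since $t_p\in O$, one of the intervals~$I_n$ chosen for~$p$ is contained in~$O$, and then~$p_n$ forces $\dot{x}\in O$.
The conditions that force $\dot{x}\in O$ are thus dense, so $x\in O$.
A $G_\delta$ superset of~$D$ coded in~$V$ is an intersection of such sets~$O$.
\end{proof}

\begin{theorem}\label{T:Cohen}
After adding~$\aleph_2$ Cohen reals to a model of~$\CH$, there is no monotone $G_\delta$ hull operation on the family of all countable or open subsets of $[0,1]$.
\end{theorem}

\begin{proof}
Let~$V$ satisfy~$\CH$ and let~$G$ be generic over~$V$ for the poset $\Fn(\omega_2,2)$ of finite partial functions.
Set $W_\alpha\eqdef V[G\cap\Fn(\alpha,2)]$, for $\alpha<\omega_2$.
Each~$W_\alpha$ has at most~$\aleph_1$ reals, and every real of $V[G]$ belongs to some~$W_\alpha$.
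If~$\alpha$ has cofinality~$\omega_1$, then every real of~$W_\alpha$ belongs to~$W_\beta$ for some $\beta<\alpha$.

Suppose that~$\varphi$ is such an operation in $V[G]$.
By the facts above, closing off in~$\omega_1$ steps gives $\alpha<\omega_2$ such that
 \begin{equation}\label{Eq:Closed}
 \varphi(D)\text{ has a $G_\delta$ code in }W_\alpha\,,
 \quad\text{for every }D\subseteq X\text{ countable in }W_\alpha\,.
 \end{equation}
Since $V[G]$ contains a Cohen real over~$W_\alpha$, the set $X\cap W_\alpha$ is null (cf.~\cite{BJ}).
Let~$U$ be an open set of measure less than~$1$ that contains it, and pick $x\in X\setminus\varphi(U)$.

There is a countable $J\subseteq\omega_2\setminus\alpha$ in~$V$ such that~$x$ belongs to the extension of~$W_\alpha$ by $G\cap\Fn(J,2)$.
By Lemma~\ref{L:Cohen}, applied over~$W_\alpha$, and by~\eqref{Eq:Closed}, there is a countable $D\subseteq X\cap W_\alpha$ with $x\in\varphi(D)$.
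As $D\subseteq U$, we get $x\in\varphi(U)$, a contradiction.
\end{proof}

Countable sets and open sets are~$F_\sigma$, so Theorems~\ref{T:Cof} and~\ref{T:Cohen} answer~(Q4).

\begin{corollary}\label{C:Fsigma}
Let~$\cD$ be the family of all $F_\sigma$ subsets of $[0,1]$, or any larger Borel class, or the family of all Borel subsets of $[0,1]$.
Then the existence of a monotone $G_\delta$ hull operation on~$\cD$ is independent of~$\ZFC$.
\end{corollary}

We end with three questions that our methods leave open.

\begin{problem}
Does~$\ZFC$ prove that if~$\cL$ has a monotone Borel hull operation, then it has a monotone $G_\delta$ hull operation?
\end{problem}

Theorem~\ref{T:Equiv} gives a positive answer when $\add(\cN)=\cof(\cN)$.
We used that assumption to apply Lemma~\ref{L:Adjust} to a whole dense family, and to choose between Propositions~\ref{P:Cof2Trim} and~\ref{P:Hull2Trim}.

\begin{problem}
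Is a monotone Borel hull operation on~$\cL$ consistent with $\add(\cN)<\cof(\cN)$?
\end{problem}

For~$\cN$ in place of~$\cL$, this is consistent by~\cite{RS}.

\begin{problem}
Is a monotone $G_\delta$ hull operation on the Borel sets consistent with $\MA+\neg\CH$?
\end{problem}

The proof of Theorem~\ref{T:MA} applies the operation to the complement of a union of~$\aleph_1$ closed sets, and by Lemma~\ref{L:Cover} that union is not Borel.

\end{document}
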